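# Fracture of disordered glasses: Onset, range, and size of the cavities ahead of a cohesive crack

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations find nanometer-sized cavities ahead of the crack front in Na-rich silicate glass, but none in silica. We derive a criterion for this change of behavior, using a Dugdale crack in a three-dimensional elastic solid with random strength. Let ε be the relative amplitude of the disorder, ξ its range, ℓ the length of the process zone, and L the length of the front. For long fronts we prove that cavitation is controlled by the number Z = 2ε²(ℓ/ξ) ln(L/ξ). If Z is small, there is no cavity of any size. If Z is large, detached cavities form, and the farthest lies at a distance ℓ tan²(πλ/2) beyond the process zone, where λ = ε√(2 ln(L/ξ)). The outlying cavities have diameters of order ξ, independently of ℓ and L, and we obtain the lens shape created by a deep weak spot. Thus the absence of cavities in a small sample need not be a property of the material.

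## I. INTRODUCTION

Silicate glasses break with almost no visible plastic flow, but it is unsettled whether they remain brittle on the nanometer scale. Some atomic force microscopy studies report cavities ahead of the crack tip [1], whereas others find no trace of them [2]. Large simulations by Zhang, Ispas, and Kob [3] showed that composition matters. Silica broke without cavities, while a glass with 25% Na₂O (NS3) formed irregular, roughly lens-like cavities as large as 3–4 nm. Earlier work had linked such nanoductility to structural heterogeneity [4,5]. More recent simulations have resolved micro-cavities in dilated glasses [6], and have found that the process zone of silica has about the size predicted by the Dugdale model [7].

These studies do not identify the combination of parameters that decides whether cavities appear, nor how the answer depends on sample size. Existing models of damage near a crack prescribe a rule for void nucleation in two dimensions [8], or are studied mainly numerically [9,10]. The closest continuum theory is that of Lebihain, Roch, and Molinari [11]. It treats one connected cohesive front, to first order in its distortion, for a strength that is constant along the direction of propagation. It therefore cannot describe a detached cavity.

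Here we treat the three-dimensional problem with disorder in both directions of the crack plane and with no assumption on the shape of the open region. We prove when cavities are absent, when they are present, where they lie, and how large they are. To our knowledge such results have not been obtained before. They are theorems about a quasistatic model, and no new simulations are reported.

Section II defines the model. Section III states and proves the results and relates them to the simulations. Section IV concludes.

## II. METHODOLOGY

### A. Model

An isotropic elastic solid with plane-strain modulus E′ contains a planar crack loaded in mode I with stress intensity factor K. Points of the crack plane are x = (x₁,x₂). The faces are traction-free for x₁ < 0, and the system has period L in x₂.

For x₁ > 0 we use Dugdale's law [12] with local strength s̄[1+h(x)]. The plane stays closed where the stress is below this value, and it transmits exactly this stress where it is open. This describes the process zone up to the load at which the traction-free crack advances.

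Let w be the opening and u = E′w/(4s̄). In units of s̄ the normal stress on the plane is −Λu, where

$$\Lambda u(x)=\frac1{2\pi}\,\mathrm{PV}\!\int\frac{u(x)-u(y)}{|x-y|^3}\,d^2y . \tag{1}$$

Define H_b = {x₁ < b}, V_b = (2/√π)(b−x₁)₊^{1/2}, k = K/(√2 s̄), and let χ be the indicator of x₁ > 0. We seek a continuous u with

$$u\ge0,\qquad \Lambda u+\chi(1+h)\ge0,\qquad \Lambda u+\chi(1+h)=0\ \text{ in }\Omega=\{u>0\}, \tag{2}$$

and u − kV₀ → 0 as |x₁| → ∞. Relations involving Λ are meant in the sense of distributions. Equation (2) is a standard obstacle problem [13]. A **cavity** is a connected component of Ω that is detached from the main crack.

Throughout, h is Lipschitz and |h| ≤ 1/2. For the statistical results h equals εη clipped to this interval. Here η is a centered Gaussian field with covariance C(|x−y|/ξ). The covariance is smooth, C is non-increasing, C(0) = 1, and C(y) = 0 for y ≥ 1.

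### B. Tools

*Maximum principle.* Let v be continuous and grow at most as |x|^{1/2}. Suppose that Λv ≥ 0 in an open set and that v ≥ 0 outside it. If the set is bounded, or if v is periodic with lim inf v ≥ 0 as |x₁| → ∞, then v ≥ 0 everywhere. Otherwise a mollification of v would have a negative global minimum in the set, where Eq. (1) gives Λv < 0. In particular the solution of Eq. (2) is unique and increases with K.

*Weight functions.* With p_t(z) = t/[π(t²+z²)] and P_t^± f(x) = ∫p_t(z) f(x₁∓t, x₂−z) dz, define

$$I_\pm f=\int_0^\infty\frac{P_t^\pm f}{\sqrt{\pi t}}\,dt,\qquad Df=\frac1{2\sqrt\pi}\int_0^\infty\frac{f-P_t^+f}{t^{3/2}}\,dt .$$

The kernel W(t,z) = p_t(z)/√(πt) is, up to a factor √2, the Bueckner–Rice weight function [14]. The Fourier symbols of Λ, I_±, and D are |ω|, (|ω₂|±iω₁)^{−1/2}, and (|ω₂|+iω₁)^{1/2}. Hence ΛI₋ = D and DI₊ = 1.

The operator D uses only values behind the point of observation. Thus, for bounded f vanishing in H₀, the function

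$$G_bf=I_-\big(1_{H_b}I_+f\big) \tag{3}$$

vanishes outside H_b and satisfies ΛG_b f = f in H_b. Likewise V_b = I₋1_{H_b}, and ΛV_b equals 0 in H_b and −[π(x₁−b)]^{−1/2} beyond it.

*Homogeneous solution.* For h = 0 the solution is Dugdale's profile ū. It is open in H_ℓ, where ℓ = πk²/4 = πK²/(8s̄²). The margin between strength and stress is

$$\bar q(x_1)=\Lambda\bar u+\chi=\frac2\pi\arctan\sqrt{(x_1-\ell)_+/\ell}. \tag{4}$$

Comparison with the profiles of strength 3/2 and 1/2 gives H₀ ⊂ Ω ⊂ H_{4ℓ}. We therefore need the disorder only in the strip S = {0 ≤ x₁ ≤ 6ℓ}, and we set

$$\kappa=I_+(\chi h),\qquad m=\sup_S|\kappa|,\qquad \mu=\sup_S|h| .$$

*Lenses.* Let F(a) = ∫₀^{π/2} C(a sin φ) sin φ dφ. This function decreases strictly from 1 to 0. Denote its inverse by a(α) and define

$$U_\alpha(y)=\frac2\pi\int_\alpha^1\big[a(\gamma)^2-y^2\big]_+^{1/2}\,d\gamma . \tag{5}$$

This radial function is positive exactly for y < a(α).

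The penny-shaped opening e_a = (2/π)(a²−y²)₊^{1/2} has Λe_a = 1 for y < a and Λe_a < 0 for y > a. Sneddon's formula for axisymmetric loading [15] gives Λ^{−1}C = (2/π)∫_y^∞ tF(t)(t²−y²)^{−1/2}dt, which equals U₀. Subtracting ∫₀^α e_{a(γ)}dγ yields

$$\Lambda U_\alpha\ge C-\alpha,\quad\text{with equality for }y<a(\alpha). \tag{6}$$

## III. RESULTS AND DISCUSSION

### A. Criterion for cavitation

Set

$$N=\frac L\xi,\qquad \lambda=\varepsilon\sqrt{2\ln N},\qquad Z=\frac{\lambda^2\ell}{\xi},\qquad w_0=\frac{4\bar s\lambda\xi}{E'},\qquad r(\theta)=\ell\tan^2\frac{\pi\theta\lambda}2 .$$

To leading order, λ is the relative depth of the weakest spot along the front. At the distance r(θ) beyond x₁ = ℓ, the margin (4) equals θλ.

**Theorem.** *Fix C. Let N → ∞ with λ ≤ 2/5, ℓ ≥ ξ, and ln(ℓ/ξ) = o(ln N). The following statements hold with probability tending to one.*

*(i) There is a constant Z₁ > 0, depending only on C, such that for Z ≤ Z₁ the opening is non-increasing in x₁. In particular there is no cavity.*

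*(ii) Let 0 < θ < τ < 1 and 0 < δ < min(θ, τ−θ). There is a constant Z₂, depending only on C, θ, τ, and δ, such that for Z ≥ Z₂:*

- *(a) No point is open beyond x₁ = ℓ + (1+δ)r(1).*
- *(b) Every component of Ω that reaches x₁ ≥ ℓ + r(θ) is a cavity. Its diameter is at most A_θξ and its opening at most A_θw₀, where A_θ depends only on θ and C. The open area in this region is at most ξ²N^{1−(θ−δ)²+o(1)}.*
- *(c) There are at least N^{1−τ²−o(1)} cavities with centers x⁰ on the line x₁ = ℓ + r(θ). Near each center, with y = |x−x⁰|/ξ,*

$$\tau\,U_{(\theta+\delta)/\tau}(y)\le w/w_0\le\tau\,U_{(\theta-\delta)/\tau}(y). \tag{7}$$

If Z → ∞, the upper and lower bounds match. The farthest cavity then lies at the distance

$$r_{\max}=[1+o(1)]\;\ell\tan^2(\pi\lambda/2), \tag{8}$$

and the cavity area beyond r(θ) is ξ²N^{1−θ²+o(1)}. For small λ, the logarithm of this area decreases linearly with distance, with decay length π²ε²ℓ/2.

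### B. Opening and closure near the process zone

The main difficulty is that the open set is unknown, and it influences the stress everywhere. The following deterministic estimates control this effect.

*Global bound.* If Ω ⊂ H_b with ℓ ≤ b ≤ 4ℓ, then

$$\bar u-2mV_\ell\le u\le\bar u+2mV_b . \tag{9}$$

Indeed, Eq. (3) gives |G_b(χh)| ≤ mV_b. The function v = ū + mV_b − G_b(χh) is therefore non-negative, and Λv + χ(1+h) = q̄ ≥ 0 in H_b. The maximum principle on Ω gives u ≤ v.

Similarly, v = ū − mV_ℓ − G_ℓ(χh) vanishes outside H_ℓ and satisfies Λv + χ(1+h) = 0 inside it. Hence u ≥ v, and Eq. (9) follows.

*Closure.* Suppose Ω ⊂ H_{ℓ+ρ} with 0 < ρ ≤ 3ℓ. Let B be a disc in {x₁ > ℓ} with center x⁰ and radius R ≤ ρ, and let β ≥ 0 be continuous with compact support. There is a universal constant c₁ such that

$$\Lambda\beta+\bar q+h\ge \frac{c_1m\sqrt\rho}{R}\ \text{ in }B\quad\Longrightarrow\quad u\le\beta\ \text{ for }|x-x^0|\le R/2. \tag{10}$$

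To prove this, fix a smooth Φ ≥ 0 that vanishes for |y| ≤ 1/2 and equals (1+|y|)^{1/2} for |y| ≥ 1. Put

$$\psi=4m\sqrt{\rho/\pi}\;\Phi\big((x-x^0)/R\big),\qquad c_1=\frac4{\sqrt\pi}\sup_{|y|\le1}|\Lambda\Phi| .$$

Outside B we have ψ ≥ 2mV_{ℓ+ρ}, so v = ū + ψ + β ≥ u there by Eq. (9). Inside B we have |Λψ| ≤ c₁m√ρ/R, so Λv + 1 + h ≥ 0. Since v ≥ 0, the maximum principle on B∩Ω gives u ≤ v. Finally, ū = ψ = 0 on the inner half disc.

*Extent of the open set.* Now take ℓ + ρ = sup_Ω x₁, assuming ρ > 0. Apply Eq. (10) with β = 0 and R = δ′ρ, where 0 < δ′ ≤ 1/2, at open points approaching the supremum. Its hypothesis must fail there, so

$$\bar q\big(\ell+(1-\delta')\rho\big)\le\mu+\frac{c_1m}{\delta'\sqrt\rho}. \tag{11}$$

*Opening.* Let g be continuous and vanish outside a disc B′ in {x₁ > ℓ}. Then

$$\Lambda g+\bar q+h+\frac{2m}{\sqrt{\pi(x_1-\ell)}}\le0\ \text{ in }B'\quad\Longrightarrow\quad u\ge g\ \text{ in }B'. \tag{12}$$

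Indeed, v = ū − 2mV_ℓ + g lies below u outside B′ by Eq. (9). Inside B′ it equals g and satisfies Λv + 1 + h ≤ 0.

### C. Absence of cavities

The next criterion holds for any L and makes no statistical assumption.

**Proposition.** *Let ℓ ≥ ξ, and suppose that |h|, ξ|∂₁h|, and |κ|/√ξ are at most M on S. If*

$$M\le c_0\sqrt{\xi/\ell},\qquad c_0=\min\{1/120,\;1/(3+6c_1)\}, \tag{13}$$

*then u is non-increasing in x₁.*

The proof first confines the edge of Ω to a narrow strip and then compares u with its translates. This strategy is familiar from the regularity theory of thin obstacles [16].

*Step 1: Position of the edge.* Suppose ρ ≥ ξ in Eq. (11) with δ′ = 1/2. Since (2/π) arctan y ≥ y/2 for 0 ≤ y ≤ 1, the left side exceeds (1/3)√(ξ/ℓ). The right side is at most (1+2c₁)M, which contradicts Eq. (13). Hence Ω ⊂ H_{ℓ+ξ}.

Next let b = ℓ − ξ/2 and J = I₊[χ(1+h)] = 2√((x₁)₊/π) + κ. In H_b,

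$$k-J\ge \frac{\xi}{2\sqrt{\pi\ell}}-M\sqrt\xi>0 .$$

The function I₋[1_{H_b}(k−J)] is thus positive in H_b. It solves the equation in (2) there, vanishes elsewhere, and has the same far field as u. It therefore lies below u, so H_b ⊂ Ω.

*Step 2: Monotonicity of J.* Differentiating κ gives

$$\partial_1\kappa=\int W(x_1,z)\,h(0,x_2-z)\,dz+\int_0^{x_1}\!dt\int W(t,z)\,\partial_1h(x_1-t,x_2-z)\,dz .$$

The range t < ξ contributes at most 2M/√(πξ) in magnitude. If x₁ > ξ, integrate by parts on ξ < t < x₁. The boundary term at t = x₁ cancels the first integral, and the one at t = ξ is at most M/√(πξ). Since |∂_tW| ≤ 3W/(2t), the remaining integral is at most 3M/√(πξ).

In both cases |∂₁κ| ≤ M/√(πx₁) + 6M/√(πξ). Consequently

$$\partial_1J\ge\frac{1-7c_0}{\sqrt{\pi x_1}}\ge\frac1{2\sqrt{\pi\ell}}\qquad(0<x_1\le\ell). \tag{14}$$

*Step 3: Translation.* For 0 < d ≤ ξ/4 write Δf(x) = f(x) − f(x₁−d, x₂), and put f = Δ[χ(1+h)]. By Eq. (2), the function −Δu is non-negative outside Ω and satisfies Λ(−Δu) ≥ f in Ω.

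We compare it with v = G_b f = I₋(1_{H_b}ΔJ). By Eq. (14), v ≥ 0. By Step 1, v vanishes outside Ω. In H_b we have Λv = f. For b < x₁ < ℓ + ξ,

$$-\Lambda v=\frac1{2\sqrt\pi}\int_{x_1-b}^\infty\frac{P_t^+\Delta J}{t^{3/2}}\,dt\ \ge\ \frac{d}{4\pi\sqrt\ell}\,\frac{\xi/4}{(7\xi/4)^{3/2}}\ >\ \frac d{120\sqrt{\xi\ell}}\ \ge\ \frac{Md}\xi\ \ge\ -f .$$

Here we kept only the first ξ/4 of the integration range and used Eq. (14). The jump of 1_{H_b}ΔJ gives Λv an integrable inverse-square-root singularity at x₁ = b, with no mass on that line. Thus Λv ≤ f throughout Ω.

Both v and Δu vanish as |x₁| → ∞. The maximum principle gives −Δu ≥ v ≥ 0, which proves the Proposition. ∎

Monotonicity implies that {w > w_p} is connected for every threshold w_p ≥ 0. Cavities are therefore absent whatever probe size is used to detect them. No isolated ligament is left behind the edge either.

### D. Statistics of the weak spots

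Put T = √(2 ln N), so that λ = εT, and cover S with N^{1+o(1)} squares of side ξ. We use the Borell–TIS inequality [17]: a continuous centered Gaussian field X with variance at most σ² satisfies

$$\Pr\big(\sup|X|>\mathrm E\sup|X|+\sigma t\big)\le2e^{-t^2/2}.$$

For η and ξ∇η on one square, the expected supremum depends only on C. Each of the following three properties holds with probability tending to one.

*Uniform bounds.* For a constant A ≥ 2 depending only on C,

$$\mu\le[1+o(1)]\lambda,\qquad \xi\sup_S|\nabla h|\le A\lambda,\qquad m\le A\lambda\sqrt\xi . \tag{15}$$

The first two bounds follow from a union bound over the squares. They also show that the clipping is inactive on S.

For the third, split I₊(χη) at t = ξ. The part t < ξ has standard deviation at most 2√(ξ/π). The periodized kernel p_t has unit mass and is bounded by 1/(πt) + 1/L. By Young's inequality, the variance of the other part is at most a constant times

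$$\xi^2\int_\xi^{6\ell}\frac1{\pi t}\Big(\frac1{\pi t}+\frac1L\Big)dt=O(\xi).$$

A union bound now gives |I₊(χη)| = O(T√ξ) on a grid of spacing ξ√(ξ/ℓ), which has N^{1+o(1)} points. The first two bounds show that the gradient of I₊(χη) is O(T[x₁^{−1/2} + √ℓ/ξ]). This extends the estimate from the grid to all of S.

Part (i) of the Theorem follows from the Proposition with M = Aλ and Z₁ = (c₀/A)².

*Sparseness.* Call a point weak if h < −θλ/2, and fix an integer n > 4/θ². A square contains a weak point with probability at most N^{−θ²/4+o(1)}, and squares more than ξ apart are independent.

There are only N^{1+o(1)} sets of n squares with mutual distances O(ℓ). Hence no disc in S of radius at most ℓ contains n weak points that are mutually at least 4ξ apart. The weak points in any such disc are therefore covered by n discs of radius 4ξ.

*Deep spots.* Place N^{1−o(1)} points x⁰ at intervals 4ℓ on the line x₁ = ℓ + r(θ). The fields in the discs of radius ℓ around them are independent. At each point, −τT−1 ≤ η(x⁰) ≤ −τT has probability N^{−τ²+o(1)}.

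The residual η(x) − η(x⁰)C(|x−x⁰|/ξ) is independent of η(x⁰). Its supremum on the disc is o(T) in probability, because the disc contains only N^{o(1)} squares. By Chebyshev's inequality, at least N^{1−τ²−o(1)} of the points satisfy

$$|h(x)+\tau\lambda\,C(|x-x^0|/\xi)|\le\delta\lambda/4\qquad\text{for }|x-x^0|\le\ell . \tag{16}$$

### E. Cavitation

We now prove part (ii). Since λ ≤ 2/5, we have 2θ²Zξ ≤ r(θ) ≤ 4θ²Zξ for θ ≤ 1, and r(1) < 0.53ℓ.

*Range.* If the extent ρ of the open set is at least r(1), Eqs. (11) and (15) give

$$\bar q\big(\ell+(1-\delta')\rho\big)\le\lambda\Big[1+o(1)+\frac{c_1A}{\delta'\sqrt Z}\Big]\le(1+\delta')\lambda$$

for large Z and N. Thus (1−δ′)ρ ≤ r(1+δ′) = [1+O(δ′)]r(1). Choosing δ′ small proves (a).

From now on we use Eq. (10) with ρ = 2r(1) and R = Z^{3/4}ξ. Then ξ ≪ R ≪ r(θ) for large Z. On a disc of radius R centered at distance r(θ), three errors arise:

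- the right side of the hypothesis in Eq. (10), which is O(λZ^{−1/4});
- the variation of q̄, which is O(λZ^{−1/4}/θ), because q̄′ ≤ 1/[π√(ℓ(x₁−ℓ))];
- the last term in the hypothesis of Eq. (12), which is O(λZ^{−1/2}/θ).

All three are arbitrarily small compared with λ when Z is large. For centers farther ahead, the lower bound on q̄ only improves.

*Size.* Let x⁰ be an open point with x₁⁰ ≥ ℓ + r(θ). In the disc of radius R around it, q̄ ≥ 7θλ/8 and h ≥ −2λ. Cover its weak points by n discs of radius 4ξ with centers y^j. Choose y₀ with C(y₀) = 1/2, and set

$$\xi'=\frac{4\xi}{y_0},\qquad\alpha=\frac\theta{32n},\qquad\beta=4\lambda\xi'\sum_jU_\alpha\big(|x-y^j|/\xi'\big).$$

By Eq. (6), Λβ ≥ −θλ/8 everywhere, and Λβ ≥ 2λ − θλ/8 at the weak points. Hence Λβ + q̄ + h ≥ θλ/4 in the disc, and Eq. (10) gives u ≤ β on its inner half.

Each component of {β > 0} has diameter at most 2n a(α)ξ′, which is less than R/2 for large Z. The component of Ω containing x⁰ is therefore enclosed in one of them and is detached from the crack. On it, u ≤ 4nλξ′U_α(0). This proves the bounds on diameter and opening in (b).

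Equation (10) with β = 0 also shows that x⁰ lies within R of a point where h < −(θ−δ)λ. The expected number of squares containing such a point is at most N^{1−(θ−δ)²+o(1)}. Since R = ξN^{o(1)}, Markov's inequality gives the area bound in (b).

*Shape.* Around a point satisfying Eq. (16), we have

$$|\bar q+h-\lambda(\theta-\tau C)|\le\delta\lambda/2$$

on the disc of radius R. Take

$$\beta=\tau\lambda\xi\,U_{(\theta-\delta)/\tau}(y),\qquad g=\tau\lambda\xi\,U_{(\theta+\delta)/\tau}(y).$$

By Eq. (6), Λβ + q̄ + h ≥ δλ/2 on this disc, and Λg + q̄ + h ≤ −δλ/2 on the set where g > 0. Equations (10) and (12) then give g ≤ u ≤ β for |x−x⁰| ≤ R/2, which is Eq. (7).

The support of β lies strictly inside this smaller disc when Z is large. Each deep spot thus creates a cavity surrounded by a closed ring. This proves (c) and completes the proof of the Theorem. ∎

Treating an extremum of a random field as a penny-shaped crack is an idea from the theory of nearly complete rough contact [18]. Here the isolation of these cracks, and their decoupling from a fluctuating main front, are proved rather than assumed.

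### F. Relation to the simulations

The Theorem gives a mechanism for the contrast reported in Ref. [3]. Since

$$Z=\frac{\pi}{4}\,\frac{\varepsilon^2K^2}{\bar s^{\,2}\xi}\,\ln\frac L\xi ,$$

stronger heterogeneity and lower mean strength both favor cavities at a given load. Both trends are plausible when Na is added [3,5]. Showing that silica and NS3 actually lie on opposite sides of the threshold requires measuring ε, ξ, and ℓ, which we have not done.

The range of the cavities and their size are set by different lengths. The range grows with ℓ and L according to Eq. (8). The outlying cavities remain of order ξ in diameter, with an opening-to-diameter ratio of order λs̄/E′ for the lenses of Eq. (7). This agrees qualitatively with the flattened, nanometer-sized voids found in NS3.

The results also predict a size effect. The crossover occurs at ln(L/ξ) of order ξ/(ε²ℓ), so a weakly disordered glass can be cavity-free in every simulated sample and still cavitate along a longer front. For illustration, with ξ = 2 nm, Z is almost five times larger for a 1 mm front than for a 30 nm front. This prediction relies on Gaussian tails, whereas the Proposition does not.

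## IV. SUMMARY AND CONCLUSIONS

For a cohesive crack in a random three-dimensional solid, we have proved that cavities are absent when Z = 2ε²(ℓ/ξ) ln(L/ξ) is small and present when it is large. At large Z we obtained their range with its exact prefactor and the decay of their area with distance. We also bounded the size of the outlying cavities independently of the sample and found their shape at deep weak spots. Within the model, this turns the observation of Ref. [3] into a criterion that includes the dependence on sample size.

Several questions remain open. The constants Z₁ and Z₂ are not shown to coincide, and simulated fronts are too short for the asymptotic formulas to be quantitative. We do not determine the size of the cavities closest to the main front, where they may merge. The model is quasistatic and planar, and the faces of its cavities still carry the cohesive stress. It therefore describes their nucleation and early growth. Their later growth to the 1.5 nm openings seen in NS3 calls for a theory that includes softening, nonlinear elasticity, and inertia.
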